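# Non-existence of exceptional times with two infinite clusters in dynamical percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We rule out three kinds of exceptional times in dynamical percolation by one method. (1) On $\mathbb Z^d$, for every $d\ge2$ and every $p$, including $p_c$, there is never more than one infinite cluster. The same holds at $p_c$ on every quasi-transitive graph. (2) On any locally finite graph, no infinite cluster ever appears if $\int_p^1 dq/\theta(q)=\infty$. This extends a theorem of Häggström and Pemantle from trees to all graphs. (3) Critical long-range percolation has no exceptional times at its upper critical dimension. In each case the first moment bound shows that the set of times in question has dimension zero, but not that it is empty.

*MSC:* 60K35, 82B43, 60J45. *Keywords:* dynamical percolation, exceptional times, uniqueness of the infinite cluster, mass transport.

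## 1. Introduction

Dynamical percolation was introduced by Häggström, Peres and Steif [HPS97], and independently by Benjamini. It is the stationary process $(\omega_t)_{t\ge0}$ in which each edge of a graph is refreshed at the rings of its own rate-one Poisson clock, becoming open with probability $p$ and closed otherwise. An almost sure property of Bernoulli percolation holds for $\omega_t$ at almost every $t$, but may fail at *exceptional times*. At the critical value $p_c$, infinite clusters do appear at exceptional times on the triangular lattice [SS10] and on $\mathbb Z^2$ [GPS10]. They never appear on $\mathbb Z^d$ with $d\ge11$ [HPS97, FH17].

The usual way to exclude exceptional times is to cut $[0,1]$ into windows of length $\varepsilon$ and to bound the expected number of windows that contain one. If this bound tends to zero, there are no such times. If it grows like $\log(1/\varepsilon)$, one learns only that they form a set of dimension zero.

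The same obstacle occurs for exceptional points of Brownian motion. Gao, Li, Liu and Qian [GLLQ25] overcame it for pioneer triple points and two other fractals. They plant one approximate exceptional point and show that it has many companions, spread over many scales. In this paper we carry their idea over to the time axis of dynamical percolation.

### 1.1. Times with Two Infinite Clusters

Bernoulli percolation on $\mathbb Z^d$ has almost surely at most one infinite cluster, for every $p$ [AKN87, BK89]. Peres and Steif [PS98] proved that uniqueness holds at all times when $p>p_c$. They also showed that on certain trees the number of infinite clusters at $p_c$ takes many different values at exceptional times.

On lattices at $p_c$, Schramm and Steif [SS10] excluded times with two infinite open clusters on the triangular lattice, and times with three on $\mathbb Z^2$. Later four-arm estimates, such as [BN21], give a planar route to the remaining case on $\mathbb Z^2$. To our knowledge the critical case has remained open for $3\le d\le10$, where neither planar methods nor the lace expansion apply. Our main result settles it in all dimensions.

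**Theorem 1.1.** *Consider dynamical bond or site percolation on $\mathbb Z^d$, $d\ge2$, with any $p\in(0,1)$. Almost surely, for all $t\ge0$ simultaneously, $\omega_t$ has at most one infinite cluster, and any such cluster has one end.*

The proof does not use whether percolation occurs at $p_c$, and it is not specific to $\mathbb Z^d$. Say that $p$ satisfies **(U)** if, for all $q<p$ close enough to $p$, Bernoulli percolation with parameter $q$ has almost surely at most one infinite cluster. This always holds for $p\le p_c$, and it holds on $\mathbb Z^d$ for every $p$.

**Theorem 1.2.** *Let $G$ be an infinite, connected, locally finite, quasi-transitive graph, and let $p\in(0,1)$. The conclusion of Theorem 1.1 holds*

1. *for bond percolation on $G$, if $p=p_c(G)$;*
2. *for bond or site percolation on $G$, if $G$ is unimodular and $p$ satisfies* (U).

### 1.2. An Integral Test on General Graphs

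Fix a vertex $o$, and let $\theta(q)$ be the probability that its cluster is infinite in bond percolation with parameter $q$. The argument of [HPS97] for high dimensions excludes exceptional infinite clusters when $\theta(q)=O(q-p_c)$.

Häggström and Pemantle [HP99] found the exact condition on spherically symmetric trees. There, if $\theta(p_c)=0$, exceptional times exist if and only if $\int_{p_c}^1dq/\theta(q)<\infty$. They showed that "only if" holds on every tree, whereas "if" can fail. We are not aware of an earlier extension of the valid direction beyond trees. It holds on all graphs.

**Theorem 1.3.** *Consider dynamical bond percolation with $p\in(0,1)$ on a connected, locally finite graph. For every $T>0$,*
$$
\mathbb P\big(o\text{ is in an infinite cluster of }\omega_t\text{ for some }t\le T\big)\le(1-p)\,\mathrm e^{T}\Big(\int_p^1\frac{dq}{\theta(q)}\Big)^{-1}.
$$
*If the integral diverges, then almost surely there is no infinite cluster at any time.*

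### 1.3. The Upper Critical Dimension

Let $J_{xy}=J_{yx}\ge0$ be weights on the pairs of a countable set, with $J_*:=\sup_x\sum_yJ_{xy}<\infty$. In long-range percolation with parameter $\beta>0$, the edge $xy$ is open with probability $1-\exp(-\beta J_{xy})$. In the dynamical version every edge is again refreshed at rate one. Write $K_o$ for the cluster of $o$, and $\mathbf P_\beta$ for the static law.

**Theorem 1.4.** *Suppose that for some $C<\infty$,*
$$
\mathbf P_\beta(|K_o|\ge n)\le Cn^{-1/2}\log(2n)\qquad\text{for all }n\ge1. \tag{1.1}
$$
*Then, in the dynamical model at $\beta$, almost surely $K_o$ is finite at all times.*

Take $J_{xy}=\|x-y\|^{-d-\alpha}$ with $d=3\alpha$, which is the upper critical dimension. Hutchcroft proved that
$$
\mathbf P_{\beta_c}(|K_o|\ge n)\asymp n^{-1/2}(\log n)^{1/4}
$$
on the hierarchical lattice [Hut25a], and on $\mathbb Z^d$ when $d<6$ [Hut25b]. By Theorem 1.4, none of these critical models ever has an infinite cluster.

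For nearest-neighbour percolation on $\mathbb Z^6$ the predicted tail is $n^{-1/2}(\log n)^{2/7}$ [EGG78]. This would also satisfy (1.1), but our conclusion there is conditional on the prediction. We do not decide whether exceptional infinite clusters exist on $\mathbb Z^d$ for $3\le d\le10$.

### 1.4. Strategy of the Proof

We describe the proof of Theorem 1.1 for bonds. It suffices to exclude the event $A$ that the endpoints of a fixed edge lie in distinct infinite clusters.

Erase each edge independently with probability $\varepsilon$. Let $\pi_A(\varepsilon)$ be the probability that the erased states can be filled in so that $A$ occurs. A window of length $\varepsilon$ contains a time in $A$ with probability at most $\pi_A(\varepsilon)$. We show that
$$
\pi_A(\varepsilon)\le C\varepsilon\log(2/\varepsilon). \tag{1.2}
$$
The proof uses the cluster fluctuation introduced by Aizenman, Kesten and Newman [AKN87], in the mass-transport form of Hutchcroft's two-ghost inequality [Hut20a]; see also [Gri81]. Estimate (1.2) is exactly borderline for the first moment method.

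Following [GLLQ25], we then plant an exceptional time and count its companions scale by scale. That paper proves that the counts at different scales are almost independent. No such statement is available for critical percolation in general dimension, and we make two changes to avoid it.

First, we plant the *first* exceptional time, and we weight each companion by the density of the planted configuration. The Markov property then gives an exact identity for the mean count, as in the potential theory of Markov chains [BPP95].

Second, we prove a lower bound on correlations that holds for *every* law supported on $A$. It shows that the companions at distance about $2^{-k}$ contribute at least $c\,2^{-k}/\pi_A(2^{-k})$. By (1.2) this is at least $c'/k$. The sum over scales diverges, and this forces the probability of an exceptional time to vanish.

### 1.5. Structure of the Paper

Section 2 fixes notation and lists the external inputs. Section 3 contains the planting argument. Section 4 proves Theorems 1.1 and 1.2. Sections 5 and 6 prove Theorems 1.3 and 1.4, and do not depend on Section 4.

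## 2. Notation and Preliminaries

### 2.1. Notation

Let $I$ be a countable set of *coordinates*, which will be edges or sites. Let $\mu$ be the product measure on $\{0,1\}^I$ with parameters $p_e\in(0,1)$. The process $(\omega_t)$ starts from $\mu$, refreshes each coordinate at rate one, and has right-continuous coordinates. The probability space is complete, so that events of the form $\{\omega_t\in A\text{ for some }t\le T\}$ are measurable for Borel $A$.

When $I$ is finite, $P_t$ denotes the semigroup and $\langle\cdot,\cdot\rangle$ the inner product of $L^2(\mu)$. The configuration $\omega_t$ is obtained from $\omega_0$ by resampling each coordinate with probability $1-\mathrm e^{-t}$.

We write $\mathbf P_q,\mathbf E_q$ for static percolation with parameter $q$, and $\omega\setminus e$ for $\omega$ with the coordinate $e$ closed. We use the conventions $1/0=\infty$ and $1/\infty=0$. Constants $C$ may depend on the graph and on fixed parameters, and may change from line to line.

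### 2.2. Polar Sets

A Borel set $A\subset\{0,1\}^I$ is *polar* if almost surely $\omega_t\notin A$ for all $t\ge0$. For finite $F\subset I$, let $A^F$ be the set of configurations that agree outside $F$ with some element of $A$.

**Lemma 2.1.** *If $A$ is polar, then so is $A^F$.*

*Proof.* Fix $T$ and $\sigma\in\{0,1\}^F$. Let $B_\sigma$ be the event that, for some $t\le T$, the configuration equal to $\sigma$ on $F$ and to $\omega_t$ elsewhere lies in $A$. It is independent of the event that $\omega_t|_F=\sigma$ throughout $[0,T]$, which has positive probability. On the intersection of the two events the process visits $A$. Hence $\mathbb P(B_\sigma)=0$. Take the union over $\sigma$ and over integers $T$. ∎

### 2.3. Inputs from Static Percolation

Besides static uniqueness on $\mathbb Z^d$, Theorems 1.1 and 1.2 use the following two results.

**Mass transport** ([BLPS99]; [LP16, Chapter 8]). Let $G$ be quasi-transitive and unimodular, for example $\mathbb Z^d$. There is a random vertex $\rho$ with the following properties. It takes values in a finite set of orbit representatives and charges each of them. For every $f\ge0$ invariant under the diagonal action of $\mathrm{Aut}(G)$,
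$$
\mathbb E\sum_yf(\rho,y)=\mathbb E\sum_xf(x,\rho). \tag{2.1}
$$

**The nonunimodular case** [Hut20b]. If $G$ is quasi-transitive and not unimodular, then bond percolation satisfies
$$
\theta(q)\le C(q-p_c)\qquad\text{for }q>p_c. \tag{2.2}
$$

## 3. Planted Times and Moment Estimates

### 3.1. The Planting Argument

In this subsection and the next, $I$ is finite and $A\subset\{0,1\}^I$ is non-empty. Put $\tau=\inf\{t\ge0:\omega_t\in A\}$.

**Lemma 3.1.** *Let $a:(0,\infty)\to(0,1]$ be measurable. Suppose that for every $t>0$ and every $g\ge0$ vanishing outside $A$,*
$$
\langle g,P_tg\rangle\ge\frac{\mu(g)^2}{a(t)}. \tag{3.1}
$$
*Then, for every $T>0$,*
$$
\mathbb P(\tau\le T)\le\mathrm e^T\Big(\int_0^\infty\frac{\mathrm e^{-t}}{a(t)}\,dt\Big)^{-1}.
$$

*Proof.* Almost surely $\tau<\infty$ and $\omega_\tau\in A$. Define the density of the planted configuration, and the weighted count of times spent in $A$, by
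$$
g(\sigma)=\frac{\mathbb E[\mathrm e^{-\tau};\,\omega_\tau=\sigma]}{\mu(\sigma)},\qquad N=\int_0^\infty\mathrm e^{-t}g(\omega_t)\,dt .
$$
Then $g$ vanishes outside $A$, and $m:=\mu(g)=\mathbb E[\mathrm e^{-\tau}]>0$. By stationarity, $\mathbb E[N]=m$.

On the other hand, $g(\omega_t)=0$ for $t<\tau$. The strong Markov property at $\tau$ and (3.1) give
$$
m=\mathbb E[N]=\sum_\sigma g(\sigma)\mu(\sigma)\int_0^\infty\mathrm e^{-t}P_tg(\sigma)\,dt
=\int_0^\infty\mathrm e^{-t}\langle g,P_tg\rangle\,dt\ge m^2\int_0^\infty\frac{\mathrm e^{-t}}{a(t)}\,dt .
$$
Divide by $m^2$, and use $\mathbb P(\tau\le T)\le\mathrm e^Tm$. ∎

### 3.2. Lower Bounds on Correlations

We verify (3.1) using two ways of blurring a configuration $\omega\sim\mu$.

*Erasure.* Let $Z$ contain each coordinate with probability $\varepsilon$, independently of the other coordinates and of $\omega$. Let $\omega^-$ and $\omega^+$ agree with $\omega$ outside $Z$, and equal $0$ and $1$ respectively on $Z$. Set
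$$
\pi_A(\varepsilon)=\mathbb P\big(\text{some }\sigma\in A\text{ satisfies }\omega^-\le\sigma\le\omega^+\big).
$$
This is non-decreasing in $\varepsilon$.

*Sprinkling.* Let $\mu^{(t)}$ be the product measure whose parameters $q_e$ are given by
$$
\frac{q_e}{1-q_e}=\mathrm e^t\,\frac{p_e}{1-p_e}.
$$
Two-stage couplings of this kind have been used for Boolean functions in [ABGM14, Lif20].

**Lemma 3.2.** *Inequality (3.1) holds with $a(t)=\pi_A(1-\mathrm e^{-t})$. If $A$ is increasing, it also holds with $a(t)=\mu^{(t)}(A)$.*

*Proof.* Let $Y$ be a random variable coupled with $\omega$, and let $\omega'$ be a conditionally independent copy of $\omega$ given $Y$. Suppose that $(\omega,\omega')$ has the law of $(\omega_0,\omega_t)$. Suppose also that $B\in\sigma(Y)$ contains the event $\{\omega\in A\}$. Then $H=\mathbb E[g(\omega)\mid Y]$ vanishes outside $B$. By Cauchy–Schwarz,
$$
\mu(g)^2=(\mathbb E[H])^2\le\mathbb P(B)\,\mathbb E[H^2]=\mathbb P(B)\,\langle g,P_tg\rangle .
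$$

For the first claim, take $\varepsilon=1-\mathrm e^{-t}$ and $Y=(\omega^-,\omega^+)$. Then $\omega'$ is $\omega$ resampled on $Z$, as required. Take for $B$ the event defining $\pi_A(\varepsilon)$.

For the second claim, couple $Y\sim\mu^{(t)}$ with $\omega$ so that $Y\ge\omega$, independently over coordinates. Then
$$
\mathbb P(\omega(e)=\omega'(e)=1)=\frac{p_e^2}{q_e}=p_e^2+\mathrm e^{-t}p_e(1-p_e)=\mathbb P(\omega_0(e)=\omega_t(e)=1).
$$
The marginals also agree, so $(\omega,\omega')$ has the required law. Take $B=\{Y\in A\}$. ∎

### 3.3. Infinitely Many Coordinates

Now let $I$ be countable, and let $I_1\subset I_2\subset\cdots$ be finite sets with union $I$. The definitions of $\pi_A$ and $\mu^{(t)}$ are unchanged.

**Proposition 3.3.** *If $A\subset\{0,1\}^I$ is closed in the product topology, then*
$$
\mathbb P(\omega_t\in A\text{ for some }t\le T)\le\mathrm e^T\Big(\int_0^1\frac{d\varepsilon}{\pi_A(\varepsilon)}\Big)^{-1}.
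$$
*In particular, $A$ is polar if the integral diverges.*

*Proof.* We may assume $A\ne\varnothing$. Let $A_k$ be the projection of $A$ to $\{0,1\}^{I_k}$. Whenever the process visits $A$, its restriction to $I_k$ visits $A_k$. Lemmas 3.1 and 3.2, with the substitution $\varepsilon=1-\mathrm e^{-t}$, therefore give the bound with $\pi_{A_k}$ in place of $\pi_A$.

For fixed $(\omega^-,\omega^+)$, the sets $\{\sigma\in A:\omega^-\le\sigma\le\omega^+\text{ on }I_k\}$ are compact and decrease with $k$. They are all non-empty exactly when their intersection is non-empty. Hence $\pi_{A_k}(\varepsilon)\downarrow\pi_A(\varepsilon)$, and monotone convergence finishes the proof. ∎

## 4. Non-Existence of Times with Two Infinite Clusters

Let $G$ be quasi-transitive and unimodular, with maximal degree $\Delta$. We treat bond percolation until Section 4.5. For an edge $e$, let
$$
\mathcal T_e=\{\text{the endpoints of }e\text{ lie in two distinct infinite clusters of }\omega\setminus e\}.
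$$
The key step is the following precise form of (1.2).

**Proposition 4.1.** *If $p\in(0,1)$ satisfies* (U), *then $\pi_{\mathcal T_e}(\varepsilon)\le C\varepsilon\log(2/\varepsilon)$ for all sufficiently small $\varepsilon$.*

We will compare $\mathcal T_e$ with the decreasing event
$$
\mathcal D_e=\{\text{some endpoint of }e\text{ lies in a finite cluster of }\omega\setminus e\text{ that misses the other endpoint}\}.
$$
Section 4.1 expresses $\mathbf P_q(\mathcal D_e)$ in terms of finite clusters. Section 4.2 uses this to bound its modulus of continuity in $q$.

### 4.1. A Mass-Transport Identity

Let $\rho$ be as in (2.1), independent of the percolation. Expectations $\mathbf E_q$ below include an average over $\rho$.

Let $K$ be the cluster of $\rho$, viewed as a subgraph with $|K|$ vertices. If $K$ is finite, let $a(K)$ be its number of open edges, and $b(K)$ the number of closed edges with at least one endpoint in $K$. Given $\rho$, a possible finite value $\Lambda$ of $K$ has probability $q^{a(\Lambda)}(1-q)^{b(\Lambda)}$. Define
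$$
h_q(K)=\frac{a(K)}q-\frac{b(K)}{1-q},\qquad w(q)=\mathbf E_q\Big[\frac{h_q(K)}{|K|};\ |K|<\infty\Big].
$$
The integrand is bounded, because $a(K)+b(K)\le\Delta|K|$.

**Lemma 4.2.** *For $q\in(0,1)$,*
$$
w(q)=-\frac12\,\mathbb E\sum_{e\ni\rho}\mathbf P_q(\mathcal D_e).
$$

*Proof.* Let $N_e$ be the number of finite clusters of $\omega\setminus e$ that contain an endpoint of $e$. Let $F_e$ be the indicator that both endpoints lie in finite clusters of $\omega\setminus e$. Both variables are independent of $\omega(e)$.

Consider the following transport. For each open edge $e\ni x$ that lies in a finite cluster $\Lambda$, the vertex $x$ sends mass $1/(2|\Lambda|)$ to each vertex of $\Lambda$. By (2.1),
$$
\mathbf E_q\Big[\frac{a(K)}{|K|};\ |K|<\infty\Big]=\frac q2\,\mathbf E_q\sum_{e\ni\rho}F_e .
$$
Now do the same for each closed edge $e\ni x$ and each finite cluster $\Lambda$ containing an endpoint of $e$. This gives
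$$
\mathbf E_q\Big[\frac{b(K)}{|K|};\ |K|<\infty\Big]=\frac{1-q}2\,\mathbf E_q\sum_{e\ni\rho}N_e .
$$

It remains to check that $N_e-F_e=\mathbf 1_{\mathcal D_e}$. In $\omega\setminus e$ there are four cases.

- If the endpoints lie in the same finite cluster, then $(N_e,F_e)=(1,1)$.
- If they lie in distinct finite clusters, then $(N_e,F_e)=(2,1)$.
- If exactly one lies in a finite cluster, then $(N_e,F_e)=(1,0)$.
- If neither does, then $(N_e,F_e)=(0,0)$.

The event $\mathcal D_e$ consists of the second and third cases. ∎

### 4.2. A Modulus of Continuity

**Lemma 4.3.** *For $q\in(0,1)$ and every integer $n\ge1$,*
$$
\mathbf E_q\big[h_q(K)^2;\ |K|\le n\big]\le\frac{\Delta n}{q(1-q)}.
$$

*Proof.* Explore $K$ by revealing, one at a time and by a fixed rule, the unrevealed edges that touch the part of $K$ found so far. Start with $S_0=0$. Add $1/q$ when an open edge is revealed and $-1/(1-q)$ when a closed edge is revealed, and keep $S_j$ constant once the exploration has ended.

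Then $(S_j)$ is a martingale whose increments have variance at most $1/(q(1-q))$. If $|K|\le n$, the exploration ends within $\Delta n$ steps, and $S_{\Delta n}=h_q(K)$. The left-hand side is therefore at most $\mathbf E_q[S_{\Delta n}^2]$. ∎

**Lemma 4.4.** *Fix $\eta\in(0,1/2)$. For $\eta\le q<q'\le1-\eta$,*
$$
|w(q')-w(q)|\le C(q'-q)\log\frac2{q'-q}.
$$

*Proof.* Put $M=\Delta/(\eta(1-\eta))$ and $R_j=\{2^{j-1}<|K|\le2^j\}$ for $j\ge0$. For an integer $k\ge0$, let
$$
w_k(s)=\mathbf E_s\Big[\frac{h_s(K)}{|K|};\ |K|\le2^k\Big],\qquad s\in[\eta,1-\eta].
$$

We first bound the contribution of large clusters. By Cauchy–Schwarz and Lemma 4.3,
$$
|w(s)-w_k(s)|\le\sum_{j>k}2^{1-j}\,\mathbf E_s[h_s(K)^2;R_j]^{1/2}\le\sum_{j>k}2^{1-j}(M2^j)^{1/2}\le5\sqrt M\,2^{-k/2}. \tag{4.1}
$$

The function $w_k$ is a finite sum over the possible values of $\rho$ and $K$. The derivative of $s^a(1-s)^b$ is $h_s\,s^a(1-s)^b$, so
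$$
w_k'(s)=\mathbf E_s\Big[\frac1{|K|}\Big(h_s(K)^2-\frac{a(K)}{s^2}-\frac{b(K)}{(1-s)^2}\Big);\ |K|\le2^k\Big].
$$
Applying Lemma 4.3 on each $R_j$, we obtain
$$
|w_k'(s)|\le\sum_{j=0}^k2^{1-j}M2^j+\frac\Delta{\eta^2}=2M(k+1)+\frac\Delta{\eta^2}. \tag{4.2}
$$

Together, (4.1) and (4.2) give
$$
|w(q')-w(q)|\le C\big((k+1)(q'-q)+2^{-k/2}\big).
$$
Choose $k=\lceil2\log_2(1/(q'-q))\rceil$. ∎

### 4.3. Proof of Proposition 4.1

Each term $\mathbf P_q(\mathcal D_e)$ in Lemma 4.2 is non-increasing in $q$. Every edge of $G$ is the image, under an automorphism, of an edge at a possible value of $\rho$. Lemmas 4.2 and 4.4 therefore show that, for every edge $e$ and $\eta\le q<q'\le1-\eta$,
$$
0\le\mathbf P_q(\mathcal D_e)-\mathbf P_{q'}(\mathcal D_e)\le C(q'-q)\log\frac2{q'-q}. \tag{4.3}
$$

The configurations $\omega^-\le\omega^+$ are Bernoulli percolations with parameters
$$
p^-=p(1-\varepsilon),\qquad p^+=p+(1-p)\varepsilon,
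$$
and $p^+-p^-=\varepsilon$. Take $\varepsilon$ so small that $p^\pm$ lie in a fixed compact subinterval of $(0,1)$, and that $\mathbf P_{p^-}$ almost surely has at most one infinite cluster. The event $\mathcal T_e$ is independent of $\omega(e)$, and it produces two infinite clusters when $e$ is closed. Hence $\mathbf P_{p^-}(\mathcal T_e)=0$.

Suppose that $\omega^-\le\sigma\le\omega^+$ with $\sigma\in\mathcal T_e$. Both endpoints of $e$ then lie in infinite clusters of $\omega^+\setminus e$, so $\omega^+\notin\mathcal D_e$. The endpoints are not connected in $\omega^-\setminus e$, so $\omega^-\in\mathcal D_e\cup\mathcal T_e$. Since $\mathcal D_e$ is decreasing, it follows that
$$
\pi_{\mathcal T_e}(\varepsilon)\le\mathbb P(\omega^-\in\mathcal D_e,\ \omega^+\notin\mathcal D_e)=\mathbf P_{p^-}(\mathcal D_e)-\mathbf P_{p^+}(\mathcal D_e).
$$
Now apply (4.3). ∎

### 4.4. Proof of Theorems 1.1 and 1.2 for Bond Percolation

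We first prove Theorem 1.2(2). By local finiteness, the event that a given vertex lies in an infinite cluster is closed. So is the event that two given vertices are not connected. Thus $\mathcal T_e$ is closed.

Since $\int_0^{\varepsilon_0} d\varepsilon/(\varepsilon\log(2/\varepsilon))=\infty$ for every $\varepsilon_0\in(0,1)$, Propositions 3.3 and 4.1 show that $\mathcal T_e$ is polar. By Lemma 2.1, the countable union
$$
\mathcal N=\bigcup_e\ \bigcup_{F\text{ finite}}\mathcal T_e^F
$$
is polar. Note that $\mathcal N$ is invariant under changes of finitely many edges.

Suppose that $x$ and $y$ lie in distinct infinite clusters of a configuration $\sigma$. Open the edges of a path from $x$ to $y$ one by one, and let $e$ be the first edge whose opening connects $x$ to $y$. Just before that step, $e$ is closed and its endpoints lie in the clusters of $x$ and $y$, which are distinct and infinite. The configuration at that moment is in $\mathcal T_e$, so $\sigma\in\mathcal N$.

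If $\sigma$ has an infinite cluster with more than one end, then closing finitely many edges produces two infinite clusters. So $\sigma\in\mathcal N$ in this case too. This proves Theorem 1.2(2).

Theorem 1.1 follows, because $\mathbb Z^d$ is unimodular and every $p$ satisfies (U) there. Theorem 1.2(1) follows for unimodular $G$, because $p_c$ satisfies (U). If $G$ is not unimodular, then (2.2) and Theorem 1.3 show that at $p_c$ there is never any infinite cluster. ∎

### 4.5. Site Percolation

Let $K$ now be the open site cluster of $\rho$. Put $a(K)=|K|$, and let $b(K)$ be the number of closed neighbours of $K$. Define $h_q$ as before, and define $w$ by integrating over $\{0<|K|<\infty\}$.

A finite non-empty cluster again has probability $q^a(1-q)^b$, and $a+b\le(\Delta+1)|K|$. Explore sites instead of edges, starting with $\rho$. The proofs of Lemmas 4.3 and 4.4 then apply with $\Delta+1$ in place of $\Delta$.

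Call two open neighbours of a vertex $v$ *equivalent* if, in $\omega\setminus v$, they lie in the same cluster or both lie in infinite clusters. Let $W_v$ be the number of equivalence classes, and put
$$
L_v=\#\{\text{open neighbours of }v\}-W_v .
$$
This is the size of a spanning forest of the graph joining equivalent neighbours. That graph grows with $\omega$, so $L_v$ is increasing.

Let $N_v$ count the finite clusters of $\omega\setminus v$ adjacent to $v$, and let $F_v$ indicate that no infinite one is adjacent to $v$. Then $W_v=N_v+1-F_v$, and $\mathbf P_q(0<|K|<\infty)=q\,\mathbf E_q[F_\rho]$. Let each closed vertex send mass $1/|\Lambda|$ to each vertex of each adjacent finite cluster $\Lambda$. By (2.1),
$$
\mathbf E_q\Big[\frac{b(K)}{|K|};\ 0<|K|<\infty\Big]=(1-q)\,\mathbf E_q[N_\rho].
$$
Therefore $w(q)=1-\mathbf E_q[W_\rho]$, that is,
$$
\mathbf E_q[L_\rho]=q\,\mathbb E[\deg\rho]-1+w(q).
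$$
By monotonicity and Lemma 4.4, the increments of $q\mapsto\mathbf E_q[L_v]$ obey the upper bound in (4.3), for every $v$.

Let $\mathcal T_v$ be the closed event that $v$ is adjacent to two distinct infinite clusters of $\omega\setminus v$. By (U), almost surely $\omega^-\notin\mathcal T_v$ when $\varepsilon$ is small. Suppose that $\omega^-\le\sigma\le\omega^+$ with $\sigma\in\mathcal T_v$, and that no neighbour of $v$ is erased. Then $v$ has the same open neighbours in $\omega^-$ and $\omega^+$. Two of them are inequivalent in $\omega^-$ and equivalent in $\omega^+$, so $L_v(\omega^+)\ge L_v(\omega^-)+1$. Hence
$$
\pi_{\mathcal T_v}(\varepsilon)\le\Delta\varepsilon+\mathbf E_{p^+}[L_v]-\mathbf E_{p^-}[L_v]\le C\varepsilon\log(2/\varepsilon).
$$
The argument of Section 4.4, with sites in place of edges, now proves Theorems 1.1 and 1.2(2) for site percolation. ∎

## 5. Non-Existence of Infinite Clusters under the Integral Test

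*Proof of Theorem 1.3.* The event $A=\{|K_o|=\infty\}$ is closed and increasing. Some $\sigma\in A$ lies between $\omega^-$ and $\omega^+$ exactly when $\omega^+\in A$. Thus $\pi_A(\varepsilon)=\theta(p+(1-p)\varepsilon)$, and
$$
\int_0^1\frac{d\varepsilon}{\pi_A(\varepsilon)}=\frac1{1-p}\int_p^1\frac{dq}{\theta(q)}.
$$
The stated bound now follows from Proposition 3.3.

If the integral diverges, then $A$ is polar. Any configuration with an infinite cluster can be brought into $A$ by opening a finite path. Lemma 2.1 therefore gives the last assertion. ∎

## 6. Non-Existence of Exceptional Times at the Upper Critical Dimension

Let $I$ be the set of pairs $e$ with $J_e>0$, and let $\mu=\mathbf P_\beta$. Erasure is too crude when degrees are infinite, so we use sprinkling. Write $\theta(\beta')=\mathbf P_{\beta'}(|K_o|=\infty)$.

**Proposition 6.1.** *For every $T>0$,*
$$
\mathbb P\big(|K_o(\omega_s)|=\infty\text{ for some }s\le T\big)\le\mathrm e^T\Big(\int_0^\infty\frac{\mathrm e^{-t}}{\theta(\beta\mathrm e^t)}\,dt\Big)^{-1}.
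$$

*Proof.* The odds that $e$ is open under $\mathbf P_\beta$ are $\exp(\beta J_e)-1$. By convexity,
$$
\mathrm e^t\big(\exp(\beta J_e)-1\big)\le\exp(\beta\mathrm e^tJ_e)-1 .
$$
Hence $\mu^{(t)}$ is stochastically dominated by $\mathbf P_{\beta\mathrm e^t}$.

Let $A_{n,k}$ be the increasing event that the cluster of $o$, formed using only the edges of $I_k$, has at least $n$ vertices. By Lemmas 3.1 and 3.2, the probability of visiting $A_{n,k}$ by time $T$ is at most
$$
\mathrm e^T\Big(\int_0^\infty\frac{\mathrm e^{-t}}{\mathbf P_{\beta\mathrm e^t}(|K_o|\ge n)}\,dt\Big)^{-1}.
$$
As $k\to\infty$, the events $A_{n,k}$ increase to $\{|K_o|\ge n\}$, so the same bound holds for visiting that event. Let $n\to\infty$ and use monotone convergence. ∎

The next lemma is a known form of Newman's inequality [New87]; see [DM23, Hut22]. We include its short proof.

**Lemma 6.2.** *For $\beta'\ge\beta$ and $n\ge1$,*
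$$
\mathbf P_{\beta'}(|K_o|\ge n)\le2\,\mathbf P_\beta(|K_o|\ge n)+\frac{J_*(\beta'-\beta)^2}\beta\,\mathbf E_\beta\big[|K_o|\wedge n\big].
$$

*Proof.* Explore the cluster of $o$ within $I_k$ edge by edge. Stop when $n$ vertices have been found or the cluster is exhausted. Let $Q$ and $Q'$ be the laws of the record of this exploration under $\mathbf P_\beta$ and $\mathbf P_{\beta'}$.

The state of $e$ can be realised as the indicator that a Poisson variable with mean $\beta J_e$ is non-zero. The relative entropy of its law at $\beta$ with respect to its law at $\beta'$ is therefore at most
$$
J_e\Big(\beta'-\beta-\beta\log\frac{\beta'}\beta\Big)\le\frac{J_e(\beta'-\beta)^2}{2\beta}.
$$
The revealed edges have total weight at most $J_*(|K_o|\wedge n)$. By the chain rule,
$$
D(Q\,\|\,Q')\le\frac{J_*(\beta'-\beta)^2}{2\beta}\,\mathbf E_\beta\big[|K_o|\wedge n\big].
$$

For any set $B$ of records,
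$$
\big(\sqrt{Q(B)}-\sqrt{Q'(B)}\big)^2\le\sum_r\big(\sqrt{Q(r)}-\sqrt{Q'(r)}\big)^2\le D(Q\,\|\,Q').
$$
Hence $Q'(B)\le2Q(B)+2D(Q\,\|\,Q')$. Apply this to the event that $n$ vertices are found, and let $k\to\infty$. ∎

*Proof of Theorem 1.4.* Summing (1.1) gives $\mathbf E_\beta[|K_o|\wedge n]\le C\sqrt n\log(2n)$. For $t\in(0,1]$, apply Lemma 6.2 with $\beta'=\beta\mathrm e^t$ and $n=\lceil t^{-2}\rceil$. Since $\beta'-\beta\le2\beta t$, we get
$$
\theta(\beta\mathrm e^t)\le C\big(n^{-1/2}+t^2\sqrt n\,\big)\log(2n)\le Ct\log(2/t).
$$
The integral in Proposition 6.1 therefore diverges, and the theorem follows. ∎

## References

[ABGM14] D. Ahlberg, E. Broman, S. Griffiths and R. Morris. Noise sensitivity in continuum percolation. *Israel J. Math.* 201 (2014).

[AKN87] M. Aizenman, H. Kesten and C. M. Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. *Comm. Math. Phys.* 111 (1987).

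[BK89] R. M. Burton and M. Keane. Density and uniqueness in percolation. *Comm. Math. Phys.* 121 (1989).

[BLPS99] I. Benjamini, R. Lyons, Y. Peres and O. Schramm. Group-invariant percolation on graphs. *Geom. Funct. Anal.* 9 (1999).

[BN21] J. van den Berg and P. Nolin. On the four-arm exponent for 2D percolation at criticality. In *In and Out of Equilibrium 3*, Birkhäuser (2021).

[BPP95] I. Benjamini, R. Pemantle and Y. Peres. Martin capacity for Markov chains. *Ann. Probab.* 23 (1995).

[DM23] V. Dewan and S. Muirhead. Upper bounds on the one-arm exponent for dependent percolation models. *Probab. Theory Related Fields* 185 (2023).

[EGG78] J. W. Essam, D. S. Gaunt and A. J. Guttmann. Percolation theory at the critical dimension. *J. Phys. A* 11 (1978).

[FH17] R. Fitzner and R. van der Hofstad. Mean-field behavior for nearest-neighbor percolation in $d>10$. *Electron. J. Probab.* 22 (2017).

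[GLLQ25] Y. Gao, X. Li, R. Liu and W. Qian. Non-existence of several random fractals in Brownian motion and Brownian loop soup. arXiv:2507.20324.

[GPS10] C. Garban, G. Pete and O. Schramm. The Fourier spectrum of critical percolation. *Acta Math.* 205 (2010).

[Gri81] G. R. Grimmett. On the differentiability of the number of clusters per vertex in the percolation model. *J. London Math. Soc.* 23 (1981).

[HP99] O. Häggström and R. Pemantle. On near-critical and dynamical percolation in the tree case. *Random Structures Algorithms* 15 (1999).

[HPS97] O. Häggström, Y. Peres and J. E. Steif. Dynamical percolation. *Ann. Inst. H. Poincaré Probab. Statist.* 33 (1997).

[Hut20a] T. Hutchcroft. Locality of the critical probability for transitive graphs of exponential growth. *Ann. Probab.* 48 (2020).

[Hut20b] T. Hutchcroft. Nonuniqueness and mean-field criticality for percolation on nonunimodular transitive graphs. *J. Amer. Math. Soc.* 33 (2020).

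[Hut22] T. Hutchcroft. On the derivation of mean-field percolation critical exponents from the triangle condition. *J. Stat. Phys.* 189 (2022).

[Hut25a] T. Hutchcroft. Critical cluster volumes in hierarchical percolation. *Proc. London Math. Soc.* (2025).

[Hut25b] T. Hutchcroft. Critical long-range percolation III: The upper critical dimension. arXiv preprint (2025).

[Lif20] N. Lifshitz. Hypergraph removal lemmas via robust sharp threshold theorems. *Discrete Anal.* (2020).

[LP16] R. Lyons and Y. Peres. *Probability on Trees and Networks.* Cambridge University Press (2016).

[New87] C. M. Newman. Another critical exponent inequality for percolation: $\beta\ge2/\delta$. *J. Stat. Phys.* 47 (1987).

[PS98] Y. Peres and J. E. Steif. The number of infinite clusters in dynamical percolation. *Probab. Theory Related Fields* 111 (1998).

[SS10] O. Schramm and J. E. Steif. Quantitative noise sensitivity and exceptional times for percolation. *Ann. of Math.* 171 (2010).
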